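\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\newcommand{\wt}{\widetilde}
\newcommand{\twopass}{\textnormal{\textsc{TwoPass}}}
\newcommand{\findcount}{\textnormal{\textsc{FindThenCount}}}

\title{Parameter-Free Triangle Counting by Finding One Triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The triangle counting problem asks for the number $T$ of three-cycles in a graph with $n$ vertices and $m$ edges. When the edges arrive as a stream, a few passes and $\wt O(m/\sqrt T)$ space suffice to approximate $T$, but the standard algorithms must be told the order of magnitude of $T$ in advance. Etgar, Gilbert, Liu and McGregor recently removed this requirement for random-order streams. In $O(p)$ passes they obtain relative error $\eps$ and additive error $\wt O(n^{1/2^p})$, with failure probability about $\delta$ and expected space $\wt O(\delta^{-1}\eps^{-3.5}(m+T)/\sqrt T)$.

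We give a short, self-contained proof of their theorem. Our algorithm raises a sampling rate until it finds one triangle, and then runs an unbiased estimator at that rate. Apart from the usual median of means, the analysis uses only first and second moments. It also improves the expected space to $\wt O(\eps^{-2}\log(2/\delta)\,m/\sqrt T)$, and its accuracy guarantee holds for every order of the stream.
\end{abstract}

\section{Introduction}

In the \emph{streaming triangle counting problem}, the $m$ edges of a graph are presented one at a time, and we must estimate its number of triangles $T$ in a few passes and with little memory. Sampling algorithms do this in $\wt O(m/\sqrt T)$ space, using two passes if the order is arbitrary~\cite{MVV16,CJ17} and one pass if it is random~\cite{MV20}. However, they sample at a rate of about $1/\sqrt T$, and so they need a rough value of the answer before they start.

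An algorithm that needs no such advice is called \emph{parameter-free}. Trying geometrically increasing rates one after another gives such an algorithm, at the price of $O(\log n)$ passes. Etgar, Gilbert, Liu and McGregor~\cite{EGLM26a} proved that for random-order streams $O(\log\log n)$ passes are enough, and that $O(p)$ passes are enough if an additive error of $\wt O(n^{1/2^p})$ is allowed.

Their proof attempts an accurate count at every guess of $T$. To this end they turn the algorithm of~\cite{MV20} into a \emph{verified} algorithm, which can reject a bad guess. They use Warnke's typical bounded differences inequality~\cite{War16} to show that segments of the stream have representative triangle counts. They build a new heavy-edge oracle in each round, and they analyze error and space for each way in which a round can end. We show that these steps can be dropped if the search is only asked to find a triangle.

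\subsection{Our Results and Technical Overview}

We prove the main theorem of~\cite{EGLM26a} (Theorems 1.1 and 4.1 there) in the following stronger form.

\begin{theorem}[Main Result, informal]
There is a parameter-free $O(p)$ pass algorithm whose output $\widehat T$ satisfies
\[
T\le \widehat T\le (1+\eps)T+\eps\, n^{1/2^p}
\]
with probability at least $1-\delta$. On a random-order stream it uses $\wt O(\eps^{-2}\log(2/\delta)\,m/\sqrt T)$ expected space.
\end{theorem}

\paragraph{Counting without verification.}
For every rate $q$ we give a two-pass estimator with expected space $O(qm)$, mean exactly $T$, and variance $O(T^2+T/q^2)$. A poor choice of $q$ therefore introduces no bias, and we never check the choice. It is enough to produce a random $q$ for which $\E[q^{-2}]$ is not much larger than $T$ and $\E[q]$ is not much larger than $1/\sqrt T$.

\paragraph{Finding one triangle.}
We double $q$ until one of two tests finds a triangle. The first samples edges at rate $q$, and the second samples vertices at rate $q^2$. Each finds any given triangle with probability $O(q^2)$, so the search rarely stops early. Once $q$ is well above $1/\sqrt T$, the edge test is likely to succeed unless a single edge lies in a large share of the triangles, and such an edge is caught by the vertex test. When we multiply the two failure probabilities, the dependence on that edge cancels (Lemma~\ref{lem:silent}).

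\paragraph{Many rates in three passes.}
Suppose that the search has reached rate $q$, so that it may spend $O(qm)$ space. This pays for the vertex tests of all rates up to $\sqrt q$ at once. The edge tests for these rates can then be run one after another in a single pass, each on its own part of the stream. Thus three passes take us from $q$ to $\sqrt q$.

\section{Preliminaries}

\subsection{Definitions and Problem Statement}

Throughout, $G=([n],E)$ is a simple graph with $n\ge3$ vertices, $m\ge1$ edges and $T$ triangles. The algorithm knows $n$ and $m$, and each pass presents the edges in the same order. The stream has \emph{random order} if this order is a uniformly random permutation of $E$. Space means peak memory, in words of $O(\log n)$ bits. Logarithms are to base $2$, and $\wt O$ hides powers of $\log n$.

\begin{definition}[Mixed approximation \cite{EGLM26a}]
An $(\alpha,\beta)$ approximation of $T$ is a number in the interval $[T,\alpha T+\beta]$.
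\end{definition}

Write $t_e$ for the number of triangles containing the edge $e$, and $\Delta=\max_e t_e$. Then $\sum_e t_e=3T$. Two distinct triangles share at most one edge, and in particular $T\le m^2$. When one edge of a triangle has been chosen as its \emph{base}, we call the other two edges its \emph{legs} and their common vertex its \emph{apex}. We will use Chebyshev's inequality in the form $\Pr[N=0]\le\Var[N]/\E[N]^2$, valid when $\E[N]>0$.

\subsection{Related results}

The closest work is~\cite{EGLM26a}, which contains the only earlier proof of the theorem that we know of. We keep two of its ideas: giving each guess its own segment of the stream, with multinomial segment lengths, and taking a square root of the guess in each round. We do not revisit its one-pass lower bound. A companion paper~\cite{EGLM26b} stores a prefix of the stream until it contains a prescribed number of triangles. That algorithm makes one pass, but it uses $\wt O(m/T^{1/3})$ space and assumes $\Delta\le T^{2/3}$.

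Our estimator is a variant of the two-pass algorithm of McGregor, Vorotnikova and Vu~\cite{MVV16}; see also Cormode and Jowhari~\cite{CJ17}. Both papers use a vertex sample to single out the edges that lie in many triangles. We lower the threshold to a single sampled triangle and count with a second, independent sample, so no edge has to be classified correctly.

Our edge test is the triangle detector of Braverman, Ostrovsky and Vilenchik~\cite{BOV13}, run on two segments in place of two passes. Cormode and Jowhari analyzed this detector at rate about $1/\sqrt T$, also in random order, by applying Chebyshev's inequality to two light edges of each triangle. Lemma~\ref{lem:silent} follows that plan, and chooses the two edges by an ordering argument in the style of~\cite{CN85} (see also~\cite{TT22}).

Finally, reading off a rough count from the sparsest sample that contains a witness goes back to distinct-element counting~\cite{FM85,AMS99}, and geometric search is the usual way to remove advice in the query model~\cite{ELRS17}. Our contribution is to separate the search from the count, and to pair the two tests so that moment bounds suffice for both.

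\section{Warmup}

\subsection{Unbiased Triangle Counting}

Let $q\in[n^{-4},1]$ be a power of two. A \emph{vertex sample of rate $q$} is a set $Z$ that contains each vertex with probability $q$, pairwise independently. It can be described in $O(1)$ words: view the vertices as elements of the field of order $2^{\lceil4\log n\rceil}$, choose field elements $b,c$ uniformly at random, and put $v$ in $Z$ if the first $\log(1/q)$ bits of $bv+c$ are zero.

We say that $Z$ \emph{marks} an edge if some vertex of $Z$ is adjacent to both of its endpoints. In expectation at most $2qm$ edges are incident to $Z$. Once these are stored, we can tell whether any given edge is marked.

\begin{lemma}[Marking]\label{lem:mark}
For a vertex sample of rate $q$ and every edge $e$,
\[
\Pr[e\text{ is marked}]\le q\,t_e
\qquad\text{and}\qquad
t_e\Pr[e\text{ is unmarked}]\le 1/q .
\]
\end{lemma}

\begin{proof}
Assume $t_e\ge1$, as otherwise both claims are trivial. The number of sampled vertices that form a triangle with $e$ has mean $qt_e$ and variance at most $qt_e$. Apply the inequalities of Markov and Chebyshev.
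\end{proof}

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\twopass$(q)$\\
\textbf{Input:} A stream of edges in any order, and a rate $q$.
\begin{enumerate}
\item \emph{First pass:} Independently, take two vertex samples $Z,W$ of rate $q$, and a set $F$ containing each edge independently with probability $q$. Store $F$ and all edges incident to $Z\cup W$.

Call a triangle \emph{heavy} if $Z$ marks one of its edges, and \emph{light} otherwise. The base of a heavy triangle is its lexicographically first marked edge. The base of a light triangle is its lexicographically first edge.
\item \emph{Second pass:} Compute the number $N_H$ of heavy triangles with apex in $W$, and the number $N_L$ of light triangles with both legs in $F$. Output $X=N_H/q+N_L/q^2$.
\end{enumerate}
\end{minipage}}
\end{center}

Every triangle to be counted has both legs in memory, so the second pass can count it when its base arrives. At that moment all three edges are known, and the stored edges at $Z$ tell us which of them are marked.

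\begin{lemma}[Estimation at any rate]\label{lem:est}
For every order of the stream, \twopass$(q)$ stores at most $5qm$ edges in expectation, and
\[
\E[X]=T,\qquad \Var[X]\le 3T^2+4T/q^2 .
\]
\end{lemma}

\begin{proof}
The three samples store at most $2qm+2qm+qm$ edges in expectation. Fix $Z$, and hence all marks and bases. Each triangle contributes $1$ to $X$ in expectation, so $\E[X\mid Z]=T$. Moreover, $N_H$ and $N_L$ are now independent.

Let $M$ be the number of marked edges, and let $w_v$ be the number of heavy triangles with apex $v$. These triangles have distinct marked bases, so $w_v\le M$. By pairwise independence,
\[
\Var[N_H/q\mid Z]\le\frac1q\sum_v w_v^2\le\frac{MT}{q}.
\]
Two distinct light triangles are counted independently unless they have a common leg. In that case the leg is unmarked, and both are counted with probability $q^3$. Hence
\[
\Var[N_L/q^2\mid Z]\le\frac{T}{q^2}+\frac1q\sum_{e\text{ unmarked}}t_e^2 .
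\]
Now average over $Z$. By Lemma~\ref{lem:mark}, $\E[M]\le3qT$, and the last sum has expectation at most $\sum_e t_e/q=3T/q$. Since $\E[X\mid Z]$ is constant, $\Var[X]=\E\big[\Var[X\mid Z]\big]\le3T^2+4T/q^2$.
\end{proof}

\subsection{Segmenting a Stream}\label{sec:seg}

Let $L=\lfloor2\log n\rfloor$, so that $m<2^L\le n^2$. Draw $m$ independent uniform labels from $[2L]$, and record only the number $m_i$ of times that each label $i$ occurs. Cut the stream into consecutive segments of lengths $m_1,\dots,m_{2L}$, and name them in order of arrival
\[
\langle A_L\mid B_L\mid A_{L-1}\mid B_{L-1}\mid\cdots\mid A_1\mid B_1\rangle .
\]

\begin{lemma}[Segments]\label{lem:seg}
In a random-order stream, the edges fall into the $2L$ segments uniformly and independently.
\end{lemma}

\begin{proof}
Fix an assignment of edges to segments, and let $C$ be the number of assignments with the same segment lengths. These lengths are drawn with probability $C(2L)^{-m}$. Given the lengths, the order produces our assignment with probability $1/C$. So every assignment has probability $(2L)^{-m}$.
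\end{proof}

\section{\texorpdfstring{$O(p)$}{O(p)} Pass Algorithm}

We now state the main result in full.

\begin{theorem}[Mixed Approximation]\label{thm:main}
Let $p\ge1$ be an integer and let $\eps,\delta\in(0,1)$. There is an algorithm that receives no information about $T$, makes at most $3p+8$ passes, and has the following guarantees.
\begin{itemize}
\item For every order of the stream, it outputs a $(1+\eps,\ \eps n^{1/2^p})$ approximation of $T$ with probability at least $1-\delta$.
\item On a random-order stream, its expected space is
$O\big(\eps^{-2}\log(2/\delta)\,(\log n)^{7/2}\,m/\sqrt{T+1}\big)$.
\end{itemize}
\end{theorem}

\begin{remark}
For $T\ge1$ the space is $\wt O(\delta^{-1}\eps^{-3.5}(m+T)/\sqrt T)$, so Theorem~\ref{thm:main} implies \cite[Theorem~4.1]{EGLM26a}. The expectation is over all orders and all coins, with no conditioning on success.
\end{remark}

Each \emph{level} $j\in[L]$ has a rate $q=2^{-j}$ and two tests.
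\begin{itemize}
\item The \emph{vertex test} takes a vertex sample of rate $q^2$, and fires if the sample marks some edge. It needs one pass to store the incident edges and a second to look for a marked edge.
\item The \emph{edge test} keeps each edge of $A_j$ independently with probability $q$, and fires if some edge of $B_j$ forms a triangle with two kept edges.
\end{itemize}
A level \emph{fires} if either of its tests fires, and is \emph{silent} otherwise. All tests use independent coins. In the analysis we regard the coins as tossed in advance, so these events are defined even for levels that are never tested.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\findcount\\
\textbf{Input:} A stream of $m$ edges, and an integer $p\ge1$.
\begin{enumerate}
\setcounter{enumi}{-1}
\item \emph{Preprocessing:} Draw the segment lengths of Section~\ref{sec:seg}, and set $k=L$.
\item \emph{Search:} Repeat the following round $p+2$ times.
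\begin{itemize}
\item \emph{Two passes:} Run the vertex tests of all levels $j$ with $k/2<j\le k$ in parallel.
\item \emph{One pass:} Run the edge tests of these levels as their segments arrive, that is, in decreasing order of $j$. After each, if level $j$ has fired by either test, set $J=j$ and end the search.
\item Set $k\gets\lfloor k/2\rfloor$.
\end{itemize}
If no level has fired after the last round, set $J=k$.
\item \emph{Last two passes:} Run \twopass$(2^{-J})$ with fresh coins, and output its estimate $X$.
\end{enumerate}
\end{minipage}}
\end{center}

The algorithm makes at most $3(p+2)+2=3p+8$ passes. Put
\[
\ell=\lfloor L/2^{p+2}\rfloor
\qquad\text{and}\qquad
\beta=4^{\ell}\le n^{1/2^p},
\]
where the inequality holds because $4^L\le n^4$. Then $J$ is the highest level above $\ell$ that fires, or $J=\ell$ if there is no such level.

\subsection{Correctness}

Accuracy suffers only if the search stops early, and a union bound controls this.

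\begin{lemma}[Mean and Variance]\label{lem:correct}
For every order of the stream, the output of \findcount\ satisfies $\E[X]=T$ and $\Var[X]\le19L\,(T+\beta)^2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:mark}, the vertex test of level $j$ fires with probability at most $\sum_e4^{-j}t_e=3T4^{-j}$. For any fixed segments, the edge test finds a given triangle with probability at most $4^{-j}$. So level $j$ fires with probability at most $4T4^{-j}$, and
\[
\E[4^J]\le4^{\ell}+\sum_{j=\ell+1}^{L}4^j\Pr[\text{level $j$ fires}]\le\beta+4LT .
\]
By Lemma~\ref{lem:est}, $\E[X\mid J]=T$, and therefore $\Var[X]\le3T^2+4T\,\E[4^J]\le19L\,(T+\beta)^2$.
\end{proof}

\subsection{Space complexity}

Space suffers only if the search stops late. The next lemma is the one place where the random order is used.

\begin{lemma}[Finding One Triangle]\label{lem:silent}
If the stream has random order and $T\ge1$, then each level $j\in[L]$ is silent with probability at most $6(2L)^{3/2}\,2^j/\sqrt T$.
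\end{lemma}

\begin{proof}
For this proof, let the base of each triangle be one of its edges with the largest $t_e$. Suppose that $e$ is a leg of $d$ triangles. Their bases are distinct, and each such base $f$ has $t_f\ge t_e\ge d$. Hence $d^2\le\sum_f t_f=3T$, and so $d\le2\sqrt T$.

Put $q=2^{-j}$ and $a=1/(2L)$. By Lemma~\ref{lem:seg}, each edge lies in $B_j$ with probability $a$ and is kept by the edge test with probability $aq$. These two outcomes exclude each other, and different edges are independent. Let $N$ count the triangles whose base lies in $B_j$ and whose legs are both kept. The edge test fires if $N>0$.

Each triangle is counted with probability $r=a^3q^2$, and edge-disjoint triangles are counted independently. A given triangle can share an edge with another in three ways.
\begin{itemize}
\item They have the same base. There are at most $\Delta$ such triangles, and the probability that both are counted is $r^2/a$.
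\item They have a common leg. There are at most $4\sqrt T$ such triangles, and the probability that both are counted is $r^2/(aq)$.
\item The base of one is a leg of the other. Then they are never both counted.
\end{itemize}
Chebyshev's inequality gives
\[
\Pr[N=0]\le\frac{T\big(r+\Delta r^2/a+4\sqrt T\,r^2/(aq)\big)}{(Tr)^2}
=\frac1{a^3q^2T}+\frac{\Delta}{aT}+\frac4{aq\sqrt T}.
\]

Let $\rho\le1$ be the probability that the vertex test does not fire. Lemma~\ref{lem:mark}, applied at rate $q^2$ to an edge with $t_e=\Delta$, gives $\rho\Delta\le1/q^2$. The outcome of the vertex test depends only on its own sample, so it is independent of $N$. Writing $x=1/(a^{3/2}q\sqrt T)$, we obtain
\[
\Pr[\text{level $j$ is silent}]\le\rho\Pr[N=0]
\le\frac1{a^3q^2T}+\frac1{aq^2T}+\frac4{aq\sqrt T}\le2x^2+4x .
\]
The claimed bound is $6x$. It follows if $x\le1$, and is trivial otherwise.
\end{proof}

From one level to the next lower one, the cost doubles and this bound halves. Thus every level has the same bound on its expected cost.

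\begin{lemma}[Space Complexity]\label{lem:space}
On a random-order stream, \findcount\ uses $O(L^{5/2}m/\sqrt{T+1})$ expected space.
\end{lemma}

\begin{proof}
The hash functions, segment lengths, test outcomes and counters take $O(L)$ words, which is within the bound because $T\le m^2$. It remains to bound the total number of edges ever stored. To each $j$ with $\ell\le j\le L$ we charge the following steps, if they are executed:
\begin{itemize}
\item the edge test of level $j$, which stores at most $2^{-j}m$ edges in expectation;
\item the vertex tests of the round with $k=j$, which store at most $\sum_{i>j/2}2\cdot4^{-i}m\le3\cdot2^{-j}m$;
\item the call \twopass$(2^{-j})$, which stores at most $5\cdot2^{-j}m$.
\end{itemize}
These expectations are over the step's own coins and hold for every order and segmentation. Whether a step is executed does not depend on its own coins, and none of the three is executed unless $J\le j$. So the expected number of stored edges is at most
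\[
9m\sum_{j=\ell}^{L}2^{-j}\Pr[J\le j].
\]
This is at most $18m$, which settles the case $T=0$. Let $T\ge1$. For $\ell\le j<L$, the event $J\le j$ implies that level $j+1$ is silent, so $2^{-j}\Pr[J\le j]=O(L^{3/2}/\sqrt T)$ by Lemma~\ref{lem:silent}. The term $j=L$ is $2^{-L}<1/m\le1/\sqrt T$. There are at most $L+1$ terms, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We take a median of means, as in~\cite{AMS99}. Let $\eta=\eps/3$. Run $O(\log(2/\delta))$ groups of $\lceil76L/\eta^2\rceil$ copies of \findcount\ in parallel, each copy with its own coins and segment lengths. The space bound follows from Lemma~\ref{lem:space} and linearity of expectation.

For any fixed order of the stream, the copies are independent. By Lemma~\ref{lem:correct} and Chebyshev's inequality, the average of a group is within $\eta(T+\beta)$ of $T$ with probability at least $3/4$. By the Chernoff bound, the median $Y$ of the group averages satisfies $|Y-T|\le\eta(T+\beta)$ with probability at least $1-\delta$. In that event the output $\widehat T=(Y+\eta\beta)/(1-\eta)$ satisfies
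\[
T\le\widehat T\le T+\frac{2\eta}{1-\eta}\,(T+\beta)\le(1+\eps)T+\eps\,n^{1/2^p}. \qedhere
\]
\end{proof}

\subsection{A multiplicative approximation algorithm}

The $O(\log\log n)$ pass result of~\cite{EGLM26a} follows by rounding.

\begin{corollary}[Multiplicative Error]
In $3\lceil\log\log n\rceil+8$ passes, and with the space bound of Theorem~\ref{thm:main}, a parameter-free algorithm can output a $(1+\eps,0)$ approximation of $T$ with probability at least $1-\delta$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $p=\lceil\log\log n\rceil$ and with $\eps/3$ in place of $\eps$, and output $\lfloor\widehat T\rfloor$. Since $n^{1/2^p}\le2$ and $T$ is an integer, with probability at least $1-\delta$ we have $T\le\lfloor\widehat T\rfloor\le(1+\eps/3)T+2\eps/3$. If $T\ge1$, the right side is at most $(1+\eps)T$. If $T=0$, it is less than $1$, so the output is $0$.
\end{proof}

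\begin{thebibliography}{EGLM26b}

\bibitem[AMS99]{AMS99}
Noga Alon, Yossi Matias, and Mario Szegedy.
The space complexity of approximating the frequency moments.
\emph{Journal of Computer and System Sciences}, 58(1):137--147, 1999.

\bibitem[BOV13]{BOV13}
Vladimir Braverman, Rafail Ostrovsky, and Dan Vilenchik.
How hard is counting triangles in the streaming model?
In \emph{ICALP}, 2013. arXiv:1304.1458.

\bibitem[CJ17]{CJ17}
Graham Cormode and Hossein Jowhari.
A second look at counting triangles in graph streams (revised).
\emph{Theoretical Computer Science}, 683:22--30, 2017. arXiv:1401.2175.

\bibitem[CN85]{CN85}
Norishige Chiba and Takao Nishizeki.
Arboricity and subgraph listing algorithms.
\emph{SIAM Journal on Computing}, 14(1):210--223, 1985.

\bibitem[EGLM26a]{EGLM26a}
Asaf Etgar, Anna Gilbert, Quanquan Liu, and Andrew McGregor.
Parameter-free triangle counting.
arXiv:2609.24829, 2026.

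\bibitem[EGLM26b]{EGLM26b}
Asaf Etgar, Anna Gilbert, Quanquan C. Liu, and Andrew McGregor.
Scalable triangle counting: The threshold algorithm.
arXiv:2609.15848, 2026.

\bibitem[ELRS17]{ELRS17}
Talya Eden, Amit Levi, Dana Ron, and C. Seshadhri.
Approximately counting triangles in sublinear time.
\emph{SIAM Journal on Computing}, 46(5), 2017. arXiv:1504.00954.

\bibitem[FM85]{FM85}
Philippe Flajolet and G. Nigel Martin.
Probabilistic counting algorithms for data base applications.
\emph{Journal of Computer and System Sciences}, 31(2):182--209, 1985.

\bibitem[MV20]{MV20}
Andrew McGregor and Sofya Vorotnikova.
Triangle and four cycle counting in the data stream model.
In \emph{PODS}, pages 445--456, 2020.

\bibitem[MVV16]{MVV16}
Andrew McGregor, Sofya Vorotnikova, and Hoa T. Vu.
Better algorithms for counting triangles in data streams.
In \emph{PODS}, 2016.

\bibitem[TT22]{TT22}
Jakub T\v{e}tek and Mikkel Thorup.
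Edge sampling and graph parameter estimation via vertex neighborhood accesses.
In \emph{STOC}, 2022. arXiv:2107.03821.

\bibitem[War16]{War16}
Lutz Warnke.
On the method of typical bounded differences.
\emph{Combinatorics, Probability and Computing}, 25(2):269--299, 2016.

\end{thebibliography}

\end{document}
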